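\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NZ}{\mathbb{N}_0}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ipd}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\bigabs}[1]{\bigl\lvert{#1}\bigr\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\aba}[1]{\abs{#1}_{\alpha}}

\title{A Short Proof of the Eigenvalue Asymptotics for the
Quasi-Periodically Perturbed Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
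Let $H$ be the one-dimensional harmonic oscillator and $V$ a
quasi-periodic pseudo-differential operator of order zero. Elton proved
that $\lambda_n(H+V)=\lambda_n(H)+V_{\mathbf 0}+W(\sqrt n)n^{-1/4}
+O(n^{-1/2}\ln n)$, where $V_{\mathbf 0}$ is the constant term of $V$ and
$W$ is an explicit quasi-periodic function. We give a short proof, based
on one application of Cauchy's formula and the min--max principle. The
proof does not need the frequencies of $V$ to form a discrete set.
\end{abstract}

\section{Introduction}

Fix $\alpha>0$ and let
\[
H=-\frac{d^2}{dx^2}+(\alpha x)^2
\]
be the harmonic oscillator, a self-adjoint operator in $L^2(\R)$. Its
eigenvalues are $\lambda_n(H)=\alpha(2n+1)$, $n\in\NZ$. The Hermite
functions
\[
\phi_n(x)=\frac{(\alpha/\pi)^{1/4}}{\sqrt{2^n\,n!}}\,
e^{-\alpha x^2/2}\,\mathcal H_n(\sqrt\alpha\,x)
\]
form a corresponding orthonormal eigenbasis; the Hermite polynomials
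$\mathcal H_n$ are given by
$\sum_n\mathcal H_n(t)\tau^n/n!=e^{2t\tau-\tau^2}$.

For $\ba=(a_x,a_\xi)\in\R^2$ put
\[
U_\ba\phi(x)=e^{ia_xa_\xi/2}e^{ia_xx}\phi(x+a_\xi),
\qquad
\aba\ba=(\alpha^{-1}a_x^2+\alpha a_\xi^2)^{1/2}.
\]
Each $U_\ba$ is unitary, and $U_\ba^*=U_{-\ba}$. We perturb $H$ by
\begin{equation}
\label{V:eq}
V=\sum_{\ba\in\Lambda}V_\ba U_\ba,
\end{equation}
where $\Lambda=-\Lambda\subset\R^2$ is countable and the coefficients
$V_\ba\in\C$ satisfy $V_{-\ba}=\overline{V_\ba}$. (Put $V_{\mathbf 0}=0$
if $\mathbf 0\notin\Lambda$.) Writing
$\Lambda'=\Lambda\setminus\{\mathbf 0\}$, we assume that
\begin{equation}
\label{cond:eq}
\sum_{\ba\in\Lambda'}\bigl(\aba\ba^{-1}+\aba\ba^3\bigr)\abs{V_\ba}<\infty.
\end{equation}
Then $V$ is bounded and self-adjoint, so $H+V$ is bounded below and has
compact resolvent. Its eigenvalues, repeated according to multiplicity,
are denoted by $\lambda_0(H+V)\le\lambda_1(H+V)\le\dots$.

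\begin{thm}
\label{main:thm}
Let $V$ be given by \eqref{V:eq} and assume \eqref{cond:eq}. Then, as
$n\to\infty$,
\[
\lambda_n(H+V)=\alpha(2n+1)+V_{\mathbf 0}+W(\sqrt n)\,n^{-1/4}
+O(n^{-1/2}\ln n),
\]
where
\[
W(\lambda)=\frac{2^{1/4}}{\sqrt\pi}\sum_{\ba\in\Lambda'}
V_\ba\,\aba\ba^{-1/2}\cos\Bigl(\sqrt2\,\aba\ba\lambda-\frac\pi4\Bigr).
\]
\end{thm}

This result is due to Elton \cite[Theorem 1.1]{E}, who assumes that
$\sum\abs\ba^3\abs{V_\ba}<\infty$ and that $\Lambda$ is discrete, with
$\Lambda'$ bounded away from $\mathbf 0$. These hypotheses imply
\eqref{cond:eq}, so his theorem is contained in the statement above.

We know of no earlier proof of the full result other than the one in
\cite{E}. Klein, Korotyaev and Pokrovski \cite{KKP} use ODE methods to
treat multiplication by a bounded function with bounded derivative and
primitive; their remainder is $O(n^{-1/3})$. A general theorem of
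Yanovich \cite{Y} compares $\lambda_n(H+V)-\lambda_n(H)$ with
$\ipd{V\phi_n}{\phi_n}$, but here it gives an error $O(n^{-1/4})$, as
large as the term to be identified.

From \cite{E} we keep the idea of approximating the matrix elements
$\ipd{U_\ba\phi_k}{\phi_l}$ by Bessel functions when $k$ and $l$ lie
within a distance of order $\sqrt n$ from $n$. Propositions
\ref{window:prop} and \ref{diag:prop} below correspond to the two
propositions in Section 2 of that paper. There the matrix elements are
written as Laguerre polynomials and expanded in an infinite series of
Bessel functions, whose coefficients are estimated by induction. The
eigenvalues are then recovered from a resolvent expansion, by bounding
the traces of terms of every order.

We need neither series. In Section \ref{mat:sec}, Cauchy's formula on a
suitably centred circle yields the Bessel approximation directly. In
Section \ref{form:sec}, the Cauchy--Schwarz inequality turns the bound on
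matrix elements into a bound on the quadratic form of $V$; this step is
related to the form subordination estimates of Mityagin and Siegl
\cite{MS}. Section \ref{proof:sec} applies the min--max principle, with
test spaces spanned by the \emph{unperturbed} eigenfunctions. No result
of \cite{E} is used.

\begin{rem}
We estimate each $U_\ba$ separately and sum over $\ba$ only in the last
lines of the proofs of Propositions \ref{diag:prop} and \ref{form:prop}.
These sums can be replaced by integrals. Thus Theorem \ref{main:thm}
also holds for any self-adjoint $V=\int U_\ba\,d\mu(\ba)$, where $\mu$ is
a complex Borel measure on $\R^2\setminus\{\mathbf 0\}$ with
$\int(\aba\ba^{-1}+\aba\ba^3)\,d\abs\mu<\infty$ and $W$ is the
corresponding integral. For absolutely continuous $\mu$, a remark in
\cite{E} gives the weaker remainder $O(n^{-1/3}\ln n)$, with
$\aba\ba^{-3/2}$ in place of $\aba\ba^{-1}$ in the hypothesis.
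\end{rem}

\begin{notation}
The term $V_{\mathbf 0}U_{\mathbf 0}$ only translates the spectrum, so
from now on $V_{\mathbf 0}=0$. Inner products are linear in the first
argument. The letter $C$ stands for an absolute constant, which may
change from line to line, and $C(V)$ for a constant depending on $V$ and
$\alpha$. For $\ba\ne\mathbf 0$ we write
\[
U_\ba^{k,l}=\ipd{U_\ba\phi_k}{\phi_l},\qquad
r=\aba\ba/\sqrt2,\qquad \omega=r^{-1}+r^3.
\]
Note that $r^p\le\omega$ for $-1\le p\le3$, and that \eqref{cond:eq} is
equivalent to $\sum_{\ba\in\Lambda'}\omega\abs{V_\ba}<\infty$.
\end{notation}

\section{Estimates for Matrix Elements}
\label{mat:sec}

We use three textbook facts about the Bessel functions $J_m$, $m\in\NZ$
(see \cite[9.1.21, 9.1.1, 9.2.1]{AS}). First,
\begin{equation}
\label{Jint:eq}
J_m(x)=\frac1{2\pi}\int_0^{2\pi}e^{i(x\sin\theta-m\theta)}\,d\theta,
\end{equation}
so $\abs{J_m}\le1$ and $\abs{J_m'}\le1$ on $\R$. Second, for $x>0$ the
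function $y(x)=\sqrt x\,J_m(x)$ satisfies
\begin{equation}
\label{Jode:eq}
y''+Qy=0,\qquad Q(x)=1-(m^2-\tfrac14)x^{-2}.
\end{equation}
Third, for each fixed $m$,
\begin{equation}
\label{Jasy:eq}
y(x)=\sqrt{2/\pi}\,\cos\bigl(x-\tfrac{m\pi}2-\tfrac\pi4\bigr)+O(x^{-1})
\quad\text{as }x\to\infty.
\end{equation}

The first lemma is a version of the classical Hilb-type formula for
Laguerre polynomials \cite[Theorem 8.22.4]{S}, uniform in the order and
the argument. Its main term is the first term of Tricomi's expansion
\cite[13.3.7]{AS}, which is the series used in \cite{E}. Contour
integrals for these matrix elements are well known (see \cite{Y}, for
example). What makes the estimate short is centring the circle midway
between the zero and the pole of the integrand.

\begin{lem}
\label{hilb:lem}
Let $\ba\ne\mathbf 0$ and $k\ge l\ge0$. Put $m=k-l$ and $N=(k+l+1)/2$,
and suppose that $m\le r\sqrt N$. Then
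\[
\bigabs{U_\ba^{k,l}-c\,J_m(2r\sqrt N)}\le C\omega N^{-1/2}
\]
for some $c\in\C$ with $\abs c\le1$. If $k=l$ we can take $c=1$.
\end{lem}

\begin{proof}
Put $z=(ia_x/\sqrt\alpha-\sqrt\alpha\,a_\xi)/\sqrt2$, so that
$\abs z=r$, and set
\[
c=\Bigl(-\frac rz\Bigr)^m\sqrt{\frac{k!}{l!\,N^m}}.
\]
If $m=0$ then $c=1$. Otherwise $k!/l!$ is a product of $m$ positive
numbers with arithmetic mean $N$, so $\abs c\le1$ by the AM--GM
inequality. Since $\abs{U_\ba^{k,l}}\le1$ and $\abs{J_m}\le1$, we may
assume that $\omega\le\sqrt N$. In particular $N\ge1$ and $r\le\sqrt N$.

For $s\in\C$ the generating function of the Hermite polynomials gives
\[
G_s(x):=\sum_{j\ge0}\frac{s^j}{\sqrt{j!}}\,\phi_j(x)
=(\alpha/\pi)^{1/4}
\exp\bigl(-\tfrac12\alpha x^2+\sqrt{2\alpha}\,sx-\tfrac12s^2\bigr),
\]
and the series converges in $L^2(\R)$. Comparing exponents, we see that
$U_\ba G_s=e^{-r^2/2-\bar zs}G_{s+z}$. Take the inner product with
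$\phi_l$ and extract the coefficient of $s^k$ by Cauchy's formula:
\[
U_\ba^{k,l}=\sqrt{\frac{k!}{l!}}\;\frac1{2\pi i}
\oint e^{-r^2/2-\bar zs}\,\frac{(s+z)^l}{s^{k+1}}\,ds.
\]
We integrate over the circle $s=\zeta-z/2$, where
$\zeta=-(z/r)\sqrt Ne^{i\theta}$; it encloses $0$ because $r\le\sqrt N$.
With $\eps=re^{-i\theta}/(2\sqrt N)$ we have $s=\zeta(1+\eps)$,
$s+z=\zeta(1-\eps)$ and $-r^2/2-\bar zs=r\sqrt Ne^{i\theta}$. Hence
\begin{equation}
\label{circle:eq}
U_\ba^{k,l}=\frac c{2\pi}\int_0^{2\pi}
e^{r\sqrt Ne^{i\theta}-im\theta}\,
\frac{(1-\eps)^l}{(1+\eps)^{k+1}}\,d\theta.
\end{equation}
Since $\abs\eps\le\frac12$, Taylor's formula gives
\begin{align*}
l\log(1-\eps)-(k+1)\log(1+\eps)
&=-2N\eps+\tfrac12(m+1)\eps^2+O(N\abs\eps^3)\\
&=-r\sqrt Ne^{-i\theta}+O(\omega N^{-1/2}),
\end{align*}
with absolute implied constants; in the second line we used
$m\le r\sqrt N$. As $\omega N^{-1/2}\le1$, the integrand in
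\eqref{circle:eq} therefore equals
\[
e^{i(2r\sqrt N\sin\theta-m\theta)}\bigl(1+O(\omega N^{-1/2})\bigr).
\]
Now apply \eqref{Jint:eq}.
\end{proof}

The next bound is classical. We prove it by Sonin's monotonicity
argument (cf.\ \cite[Section 7.31]{S}).

\begin{lem}
\label{bessel:lem}
If $m\in\NZ$, $x>0$ and $x\ge2m$, then $\abs{J_m(x)}\le Cx^{-1/2}$.
\end{lem}

\begin{proof}
For $m=0$ this follows from \eqref{Jasy:eq} and $\abs{J_0}\le1$. For
$m\ge1$, \eqref{Jode:eq} gives $(Qy^2+y'^{\,2})'=Q'y^2\ge0$. By
\eqref{Jasy:eq}, $y$ has critical points tending to infinity, and along
them $Qy^2+y'^{\,2}\le y^2\le2/\pi+o(1)$. Hence $Qy^2\le2/\pi$ for all
$x>0$. Finally, $Q\ge3/4$ when $x\ge2m$.
\end{proof}

\subsection*{Main estimate}

For $\ba\ne\mathbf 0$ and $n\ge2$ put
\begin{equation}
\label{window:eq}
\kappa=\tfrac13\min\{1,r\},\qquad
I=\bigl\{k\in\NZ:\abs{k-n}\le\kappa\sqrt n\bigr\}.
\end{equation}

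\begin{prop}
\label{window:prop}
For all $k,l\in I$ we have $\abs{U_\ba^{k,l}}\le C\omega n^{-1/4}$.
\end{prop}

\begin{proof}
Since $U_\ba^{k,l}=\overline{U_{-\ba}^{l,k}}$, we may assume $k\ge l$.
In the notation of Lemma \ref{hilb:lem}, $N\ge l\ge\frac23n$ and
$m\le\frac23r\sqrt n\le r\sqrt N$. Lemmas \ref{hilb:lem} and
\ref{bessel:lem} then give
\[
\abs{U_\ba^{k,l}}\le C\bigl(r^{-1/2}N^{-1/4}+\omega N^{-1/2}\bigr)
\le C\omega n^{-1/4}.\qedhere
\]
\end{proof}

\subsection*{First order term}

Write $d_n=\ipd{V\phi_n}{\phi_n}$, which is real.

\begin{prop}
\label{diag:prop}
For $n\ge1$ we have $\abs{d_n-W(\sqrt n)\,n^{-1/4}}\le C(V)n^{-1/2}$.
\end{prop}

\begin{proof}
Lemma \ref{hilb:lem} with $k=l=n$, together with $\abs{J_0'}\le1$, gives
\[
\bigabs{U_\ba^{n,n}-J_0(2r\sqrt n)}
\le C\omega n^{-1/2}+2r\bigl(\sqrt{n+1/2}-\sqrt n\bigr)
\le C\omega n^{-1/2}.
\]
Also $\bigabs{J_0(x)-\sqrt{2/(\pi x)}\cos(x-\pi/4)}\le C/x$ for all
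$x>0$; for $x\ge1$ this follows from \eqref{Jasy:eq}, and for $x\le1$
from $\abs{J_0}\le1$. Taking $x=2r\sqrt n$ we obtain
\[
\bigabs{U_\ba^{n,n}-(\pi r)^{-1/2}n^{-1/4}\cos(2r\sqrt n-\pi/4)}
\le C\omega n^{-1/2}.
\]
Substitute $r=\aba\ba/\sqrt2$, multiply by $V_\ba$ and sum over
$\Lambda'$.
\end{proof}

\section{Quadratic Form Estimates}
\label{form:sec}

Fix $n\ge2$. For $u$ in the domain of $H$ put
\[
u_k=\ipd u{\phi_k},\qquad E=E_n(u)=\sum_{k\in\NZ}\abs{k-n}\,\abs{u_k}^2.
\]
Then $E$ is finite and
\begin{equation}
\label{E:eq}
\norm u^2-\abs{u_n}^2\le E.
\end{equation}

\begin{prop}
\label{form:prop}
For all $n\ge2$ and all $u$ in the domain of $H$,
\[
\bigabs{\ipd{Vu}u-d_n\abs{u_n}^2}
\le C(V)\,n^{-1/4}\bigl(\abs{u_n}\sqrt{E\ln n}+E\ln n\bigr).
\]
\end{prop}

\begin{proof}
Fix $\ba\in\Lambda'$ and take $\kappa$ and $I$ from \eqref{window:eq}.
Write $u=v+w$, where $v=\sum_{k\in I}u_k\phi_k$. By the Cauchy--Schwarz
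inequality,
\[
S:=\sum_{k\in I\setminus\{n\}}\abs{u_k}
\le\Bigl(E\sum_{0<\abs j\le\sqrt n}\frac1{\abs j}\Bigr)^{1/2}
\le C\sqrt{E\ln n}.
\]
Proposition \ref{window:prop} gives
\[
\bigabs{\ipd{U_\ba v}v-U_\ba^{n,n}\abs{u_n}^2}
\le C\omega n^{-1/4}\bigl(2\abs{u_n}S+S^2\bigr).
\]
Next, $\norm w^2\le E/(\kappa\sqrt n)$ and $\kappa^{-1/2}\le C\omega$.
Since $U_\ba$ is unitary, \eqref{E:eq} yields
\[
\bigabs{\ipd{U_\ba u}u-\ipd{U_\ba v}v}\le2\norm u\,\norm w
\le C\omega n^{-1/4}\bigl(\abs{u_n}+\sqrt E\bigr)\sqrt E.
\]
Adding these two estimates, we get
\[
\bigabs{\ipd{U_\ba u}u-U_\ba^{n,n}\abs{u_n}^2}
\le C\omega n^{-1/4}\bigl(\abs{u_n}\sqrt{E\ln n}+E\ln n\bigr).
\]
Multiply by $\abs{V_\ba}$ and sum over $\Lambda'$.
\end{proof}

\section{Proof of Theorem \ref{main:thm}}
\label{proof:sec}

Let $K$ be the constant in Proposition \ref{form:prop} and set
$\delta_n=(2\alpha)^{-1}K^2n^{-1/2}\ln n$. By the AM--GM inequality,
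\[
Kn^{-1/4}\abs{u_n}\sqrt{E\ln n}\le\tfrac\alpha2E+\delta_n\abs{u_n}^2.
\]
Proposition \ref{diag:prop} shows that $d_n\to0$. So for all large $n$
we have $\abs{d_n}+\delta_n\le\alpha$ and $Kn^{-1/4}\ln n\le\alpha/2$.
For such $n$, Proposition \ref{form:prop} gives
\begin{equation}
\label{sandwich:eq}
\bigabs{\ipd{Vu}u-d_n\abs{u_n}^2}\le\alpha E+\delta_n\abs{u_n}^2
\end{equation}
for every $u$ in the domain of $H$.

Put $A=H+V-\lambda_n(H)$, so that
\[
\ipd{Au}u=2\alpha\sum_{k\in\NZ}(k-n)\abs{u_k}^2+\ipd{Vu}u.
\]
If $u$ lies in the span of $\phi_0,\dots,\phi_n$, the first term on the
right equals $-2\alpha E$. Using \eqref{sandwich:eq}, and then
\eqref{E:eq} with $-\alpha\le d_n+\delta_n$, we get
\[
\ipd{Au}u\le-\alpha E+(d_n+\delta_n)\abs{u_n}^2
\le(d_n+\delta_n)\norm u^2.
\]
If instead $u$ is orthogonal to $\phi_0,\dots,\phi_{n-1}$, that term
equals $+2\alpha E$. Since $\alpha\ge d_n-\delta_n$, we get in the same
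way
\[
\ipd{Au}u\ge\alpha E+(d_n-\delta_n)\abs{u_n}^2
\ge(d_n-\delta_n)\norm u^2.
\]
By the min--max principle \cite[Section XIII.1]{RS}, an upper bound for
$\ipd{Au}u/\norm u^2$ on an $(n+1)$-dimensional subspace of the domain is
an upper bound for $\lambda_n(A)$. Likewise, a lower bound on the part of
the domain orthogonal to $n$ given vectors is a lower bound for
$\lambda_n(A)$. Therefore
\[
\bigabs{\lambda_n(H+V)-\lambda_n(H)-d_n}\le\delta_n=O(n^{-1/2}\ln n).
\]
Inserting the formula for $d_n$ from Proposition \ref{diag:prop}
completes the proof. \qed

\end{document}
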